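# Optimal Disentanglers on Random Clifford Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how many measurements must be inserted into a brick-wall random Clifford circuit on $N$ qubits to leave a product state. Bao, Furuya and Süer estimated this number by reinforcement learning on about ten qubits. We prove bounds on the optimum $M$ over all placements. For depth $D\ge CN\log N$ we show that $M=N-\Theta(\sqrt N)$ with high probability. At fixed depth and large $N$, the deficit $1-M/N$ lies between $c/D$ and $C\sqrt{\log D/D}$, so it decays polynomially rather than exponentially. The lower bounds on $M$ hold even for adaptive measurements of arbitrary Pauli strings. Up to logarithmic factors in $N-M$, they hold for all two-outcome projective measurements. The upper bounds use only $Z$ measurements in the last three measurement layers. The main tool is a bound on the $q$-th overlap moments of the circuit at depth $O(q^2\log q)$, independent of $N$.

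## I. Introduction

Measurements compete with the entanglement generated by a random circuit. When they are placed at random, raising their rate drives a measurement-induced phase transition from a volume law to an area law [1–3]. The transition describes typical placements, and it leaves open what the best placement can achieve.

Bao, Furuya and Süer (2024) [4] posed this question as a game in which an agent inserts $Z$ measurements until the output is a product state. For $N\le 11$, their trained agents used a number of measurements linear in $N$, with fitted slopes rising from $0.66$ to $0.97$ as the depth grew. They fitted the depth dependence by a hyperbolic tangent. Pandey (2026) [5] compared designed and learned placements at a fixed measurement budget. Neither numerical study certifies that a placement is optimal.

Rigorous results exist for measurements made on a given state. The least number of single-qubit Pauli measurements that disentangle a graph state is its Pauli persistency [6], which is at least its geometric entanglement [7]. Ghosh, Hangleiter and Helsen (2024) [8] studied the geometric entanglement of random graph states. The vertex-minor results of Ascoli *et al.* (2026) [9] show that a uniformly random graph state has Pauli persistency $N-\Theta(\sqrt N)$.

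These results concern fully random states, so a circuit of finite depth needs a further argument. Baer and Haah (2026) [10] proved a constant spectral gap for brick-wall Clifford circuits. Used directly, it controls the $q$-th moment at depth of order $Nq$. This says nothing at fixed depth, and reaches the required order $q\sim\sqrt N$ only at depth $N^{3/2}$. Shallower moment bounds are known for circuits built from large Clifford blocks [11,12], and for Haar-random two-qubit gates, where Li (2026) [13] tracks cuts between randomized blocks.

We prove a moment bound for the two-qubit Clifford brick wall itself and use it to bound the optimal disentangler at every depth. Its proof combines a logarithmic form of the detectability lemma [14] with an extension of Nachtergaele's martingale method [15]. For deep circuits we also use first- and second-moment counting in the spirit of Ref. [9].

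Section II sets up the game and reduces it to overlaps with product states. Section III states and proves the bounds. Section IV discusses what remains open, and Appendix A proves the moment bound.

## II. Methods

Logarithms are in base 2, and $c,C,C_0,C_1,\dots$ denote positive absolute constants.

### A. Random Clifford circuits

Take $N$ qubits on a ring, with $N$ even. Odd layers act on the bonds $(1,2),(3,4),\dots$ and even layers on $(2,3),\dots,(N,1)$. The gates are independent, uniformly random two-qubit Cliffords. Let $U$ be the product of $D$ layers, with $D\ge6$ even, and let $\psi=U|0\cdots0\rangle$.

Ignoring signs, Pauli strings form the symplectic space $\mathbb F_2^{2N}$, and the stabilizer group of $\psi$ is a Lagrangian subspace $L$. A *Pauli basis* $\Lambda$ is the Lagrangian spanned by one choice $\Lambda_x\in\{X_x,Y_x,Z_x\}$ at each site. Write $n_\Lambda=|L\cap\Lambda|$ and $\nu=\max_\Lambda\dim(L\cap\Lambda)$.

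We use two standard facts. First, measuring $\psi$ in the basis $\Lambda$ gives the uniform distribution on $2^N/n_\Lambda$ outcomes. Summing over the basis states $\sigma$ of $\Lambda$ therefore gives
$$\sum_\sigma|\langle\sigma|\psi\rangle|^{2a+2}=(n_\Lambda/2^N)^a,\qquad a=0,1,2,\dots \tag{1}$$
Second, a uniformly random Lagrangian contains a given isotropic subspace of dimension $d$ with probability
$$\pi_d=\prod_{i=0}^{d-1}(2^{N-i}+1)^{-1}\le2^{-dN+d(d-1)/2}. \tag{2}$$

### B. Rules of the disentangling game

The player sees the whole circuit. A *disentangler* is a measurement strategy whose output is a product of single-qubit states for every possible outcome. Its cost is the largest number of measurements it makes. We compare three minimum costs:

- $M$ allows single-qubit $Z$ measurements at fixed positions after even layers. These are the $N\times D/2$ binary matrices of Ref. [4].
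- $M_{\rm P}$ allows arbitrary Pauli strings to be measured at arbitrary times, chosen adaptively.
- $M_{\rm any}$ allows arbitrary two-outcome projective measurements at arbitrary times, chosen adaptively.

Clearly $M_{\rm any}\le M_{\rm P}\le M\le N-1$. Allowing $Z$ measurements after every layer gives a cost between $M_{\rm P}$ and $M$, so our bounds also cover that convention.

The first lemma extends the inequality of Ref. [7] to measurements inside the circuit.

**Lemma 1.** A disentangler of cost $m$ has a possible output $\phi$ with $|\langle\phi|\psi\rangle|^2\ge2^{-m}$. In particular, $M_{\rm P}\ge N-\nu$.

*Proof.* Let $\sqrt{p_b}\,\phi_b$ be the unnormalized output on branch $b$. The two projectors of each measurement sum to the identity, so $\sum_b\sqrt{p_b}\,\phi_b=\psi$. At most $2^m$ branches have $p_b>0$. Hence
$$1\le\sum_b\sqrt{p_b}\,|\langle\phi_b|\psi\rangle|\le2^{m/2}\max_b|\langle\phi_b|\psi\rangle|.$$
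For Pauli measurements each $\phi_b$ is a product stabilizer state, so $|\langle\phi_b|\psi\rangle|^2\le2^{\nu-N}$. ∎

For the converse, call an even site $x$ *free* if two conditions hold:

1. In each of the last four layers, the gate touching $x$ is a product of single-qubit gates.
2. The operators $Z_x$ after layers $D-4$, $D-2$ and $D$, evolved to the output, are $X_x,Y_x,Z_x$ in some order, up to signs.

A gate is a product with probability $24^2/11520=1/20$, and its factors are then uniform. So a site is free with probability $p=\frac29\,20^{-4}$. Different even sites involve different gates. The set $F$ of free sites therefore satisfies
$$|F|\ge pN/4\quad\text{with probability }1-e^{-\Omega(N)}. \tag{3}$$
Call $\Lambda$ *available* if $\Lambda_x=Z_x$ for all $x\notin F$.

**Lemma 2.** If $\Lambda$ is available, then $M\le N-\dim(L\cap\Lambda)$, using only the last three measurement layers.

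*Proof.* Identify $\Lambda$ with $\mathbb F_2^N$ and put $K=L\cap\Lambda$. Choose a set $J$ of $\dim K$ sites such that $K$ projects bijectively onto $\mathbb F_2^J$. At each $x\notin J$, measure $Z_x$ at a time from which it evolves to $\pm\Lambda_x$. Moving the projectors through the later gates shows that this equals measuring these $\Lambda_x$ on $\psi$. They commute with $K$, and together with $K$ they span $\Lambda$. The output is therefore a basis state of $\Lambda$. ∎

### C. Overlap moments

The following estimate is proved in Appendix A. We write $\mathbb E_{\rm unif}$ for the average when $U$ is uniform on the whole Clifford group.

**Proposition 3.** Let $N\ge6$, let $\chi,\phi_1,\dots,\phi_q$ be any unit vectors, and put $f(U)=\prod_{i=1}^q|\langle\phi_i|U|\chi\rangle|^2$.

(a) If $D\ge C_1q^2\log(2q)$, then $\mathbb Ef\le2^{-qN+2N+29q^2}$.

(b) If $q\le r\le N$, $r^2\ge\log(N+1)$ and $D\ge C_1r^2\log N$, then $|\mathbb Ef-\mathbb E_{\rm unif}f|\le2^{-qN-r^2}$.

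## III. Results

Let $D=D(N)$ be arbitrary. Both theorems hold with probability tending to one as $N\to\infty$.

**Theorem 4.** At every depth,
$$c\left(\frac ND+\min\left\{\sqrt N,\sqrt{\frac D{\log N}}\right\}\right)\le N-M\le N-M_{\rm P}\le C\left(\sqrt N+N\sqrt{\frac{\log D}D}\right). \tag{4}$$
If $D\ge CN\log N$, then
$$c\sqrt N\le N-M\le N-M_{\rm P}<\sqrt{2N\log3}. \tag{5}$$

**Theorem 5.** At every depth,
$$N-M_{\rm any}\le C\left(\sqrt{N\log N}+\frac{N(\log D)^{3/2}}{\sqrt D}\right). \tag{6}$$

The constant $\sqrt{2\log3}$ in (5) is the one obtained for uniformly random graphs in Ref. [9].

### A. Necessary measurements

Choose $c_1$ small enough that Proposition 3(a) applies whenever $1\le q\le c_1\sqrt{D/\log D}$. If there is no such integer $q$, then $D$ is bounded. In that case (6) and the last inequality of (4) hold for large $C$.

*Upper bound in (4).* Take $q=\lfloor\min\{\sqrt N,c_1\sqrt{D/\log D}\}\rfloor$. Summing Proposition 3(a) over the $6^N$ product stabilizer states gives
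$$\mathbb E\max_\sigma|\langle\sigma|\psi\rangle|^{2q}\le2^{-qN+34N}.$$
By Markov's inequality, the maximum is at most $2^{-qN+35N}$ with probability at least $1-2^{-N}$. Lemma 1 then gives $M_{\rm P}\ge N-35N/q$, as required.

*Proof of Theorem 5.* Let $G$ be the largest squared overlap of $\psi$ with any product state. For a single-qubit state $\varphi$, the operator $|\varphi\rangle\langle\varphi|^{\otimes q}$ is bounded by the projector onto the symmetric subspace. That projector is $q+1$ times the Haar average of such operators. Hence
$$G^q\le(q+1)^N\,\mathbb E_\phi|\langle\phi|\psi\rangle|^{2q},$$
where $\phi$ is a product of independent Haar-random qubit states. By Proposition 3(a), Markov's inequality and Lemma 1, with probability at least $1-2^{-N}$,
$$M_{\rm any}\ge-\log G\ge N-\frac{N\log(q+1)+3N}q-29q .$$
Taking $q=\lfloor\min\{\sqrt{N\log N},c_1\sqrt{D/\log D}\}\rfloor$ proves (6). ∎

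### B. Shallow circuits

Each generator $UZ_xU^\dagger$ of $L$ is supported within distance $D$ of $x$. So the elements of $L$ supported in an arc $I$ form a space of dimension at least $|I|-2D$. Requiring such an element to be $Z$ or the identity at every site of $I\setminus F$ imposes $|I|-|I\cap F|$ linear conditions. If $|I\cap F|\ge2D+1$, there is a nonzero solution.

Choose $\lfloor|F|/(2D+1)\rfloor$ disjoint arcs, each containing $2D+1$ free sites, and one solution in each. These solutions are independent and lie in a common available basis. Lemma 2 gives
$$N-M\ge\left\lfloor\frac{|F|}{2D+1}\right\rfloor. \tag{7}$$
With (3), this proves the lower bound in (4) when $D<\sqrt N$, since the term $N/D$ then dominates.

### C. Deep circuits

For an integer $k$, the number of linearly independent ordered $k$-tuples in $L\cap\Lambda$ is
$$X_\Lambda=\prod_{i=0}^{k-1}(n_\Lambda-2^i).$$
The absolute values of the coefficients of this polynomial sum to at most $2^{k^2}$.

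Put $r=2k+2$, and suppose $r$ satisfies the conditions of Proposition 3(b) at depth $D-4$. Condition on the last four layers and absorb them into the vectors $\phi_i$. For $a,b\le k$, Eq. (1) writes $n_\Lambda^an_{\Lambda'}^b$ as $2^{N(a+b)}$ times a sum of $4^N$ overlap products of order $q=a+b+2$. Its mean is therefore within $2^{-r^2}$ of the uniform value. It follows that
$$|\mathbb EX_\Lambda-\mathbb E_{\rm unif}X_\Lambda|\le2^{-2k^2},\qquad|\mathbb EX_\Lambda X_{\Lambda'}-\mathbb E_{\rm unif}X_\Lambda X_{\Lambda'}|\le2^{-2k^2}. \tag{8}$$
By (2),
$$\mu:=\mathbb E_{\rm unif}X_\Lambda=2^{k(k-1)/2}\prod_{i=0}^{k-1}\frac{2^{N-i}-1}{2^{N-i}+1}.$$
For $k=O(\sqrt N)$ the last product is $1-o(1)$.

*Upper bound in (5).* Take $k=\lceil\sqrt{2N\log3}\rceil$. Then (8) applies for $D\ge CN\log N$. If $X_\Lambda>0$, then $X_\Lambda\ge|\mathrm{GL}_k(\mathbb F_2)|\ge2^{k^2}/4$. A union bound over the Pauli bases gives
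$$\Pr(\nu\ge k)\le3^N\cdot4(\mu+1)2^{-k^2}\le8\cdot3^N2^{-k(k+1)/2}\le8\cdot2^{-k/2}.$$
Lemma 1 completes the proof.

*Lower bounds in (4) and (5).* Assume $D\ge\sqrt N$ and (3), and take
$$k=\left\lfloor\min\left\{\sqrt{|F|}/6,\ c_2\sqrt{D/\log N}\right\}\right\rfloor.$$
For small $c_2$ and large $N$, Eq. (8) applies, and $k\to\infty$.

The Gilbert–Varshamov bound gives a binary code of length $|F|$, distance at least $|F|/4$ and size at least $2^{0.18|F|}$. Reading its letters as $X$ and $Z$ gives a family $\mathcal C$ of at least $2^{6k^2}$ available bases. Any two of them differ at $j\ge9k^2$ sites. This family depends only on the last four layers.

Suppose $\Lambda,\Lambda'$ differ at $j$ sites, so that $\dim(\Lambda\cap\Lambda')=N-j$. Draw $u\in\Lambda^k$ and $u'\in\Lambda'^k$ uniformly. Let $\mathcal E_s$ be the event that each tuple is linearly independent, that the two tuples commute with each other, and that their spans meet in dimension $s$. Then
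$$\mathbb E_{\rm unif}X_\Lambda X_{\Lambda'}=4^{kN}\sum_{s=0}^k\Pr(\mathcal E_s)\,\pi_{2k-s}. \tag{9}$$

On $\mathcal E_s$, some $s$ independent combinations of $u$ equal $s$ independent combinations of $u'$. There are at most $4^{ks}$ choices of coefficients, and each succeeds with probability $2^{-s(N+j)}$. By (2), the $s$-th term of (9) is at most
$$2^{2k^2+s(2k-j)}. \tag{10}$$

For $s=0$ we need a sharper bound. Through the symplectic form, the entries of $u$ define uniform elements of a $j$-dimensional space of functionals on $\Lambda'$. These are linearly independent except with probability at most $2^{k-j}$. When they are, $u'$ commutes with $u$ with probability $2^{-k^2}$. So the $s=0$ term is at most
$$2^{2k^2-k}\left(2^{-k^2}+2^{k-j}\right)=2^{k(k-1)}\left(1+2^{k^2+k-j}\right). \tag{11}$$

For distinct members of $\mathcal C$, Eqs. (8)–(11) give $\mathbb EX_\Lambda X_{\Lambda'}\le(1+o(1))\mu^2$. Setting $j=0$ in (10) gives $\mathbb EX_\Lambda^2\le(k+1)2^{4k^2}+1$. Hence $X=\sum_{\Lambda\in\mathcal C}X_\Lambda$ satisfies
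$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le1+o(1)+O\!\left(k\,2^{4k^2}/|\mathcal C|\right)=1+o(1).$$
By Chebyshev's inequality, $X>0$ with probability $1-o(1)$. Lemma 2 then gives $N-M\ge k$. Together with (7), this completes the proof of Theorem 4. ∎

## IV. Discussions

At fixed depth and large $N$, Theorem 4 gives
$$1-C\sqrt{\log D/D}\le M/N\le1-c/D .$$
The optimal count is thus linear in $N$, with a slope tending to one, in line with the trend in Ref. [4]. Its distance from the deep-circuit value is at least $cN/D-C\sqrt N$. A hyperbolic tangent whose rate stays bounded away from zero therefore cannot describe the optimum at large $N$.

The theorem also constrains where measurements are useful. In a deep circuit, the last three measurement layers already achieve the optimal saving $N-M$ up to a constant factor. Earlier layers, adaptivity and nonlocal Pauli strings cannot change its order.

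Some questions remain open. We have not determined the exponent of $D$, which lies between $1/2$ and $1$. We expect it to be $1$. The apparent obstacle is that all gates on a given bond are products with probability $20^{-D/2}$, and such rare circuits should dominate the moments once $q\gg\sqrt D$. Our constants are too crude to predict values at the sizes simulated in Ref. [4]. Finally, the deep-circuit argument proves that a good placement exists but gives no efficient way to find it.

## Appendix A: Analytical Methods

We prove Proposition 3 by following the norm of the averaged state. If a layer reduces this norm only slightly, the state has low energy. A low-energy state is largely invariant under the Clifford groups of a few intervals, and this forces its norm to be small already.

Put $\rho(U)=U^{\otimes q}\otimes\bar U^{\otimes q}$ and $|\chi\rangle\!\rangle=\chi^{\otimes q}\otimes\bar\chi^{\otimes q}$. For a set $I$ of sites, let $Q_I$ be the average of $\rho$ over the Clifford group of $I$, with $Q_\emptyset=1$. These are orthogonal projectors. They commute for disjoint sets, and $Q_J\le Q_I$ when $I\subset J$.

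For a bond $e$ put $h_e=1-Q_e$, and let $H=\sum_eh_e$. The average of layer $t$ is $P_t=\prod_eQ_e$, where the product runs over the bonds of that layer.

### 1. Norm loss bounds the energy

**Lemma 6.** If $P_tv=v$ and $u=P_{t+1}v\ne0$, then
$$\frac{\langle u|H|u\rangle}{\|u\|^2}\le3\log\frac{\|v\|^2}{\|u\|^2}.$$

*Proof.* The bonds of layer $t+1$ contribute no energy. Each bond of layer $t$ touches two bonds of layer $t+1$. Split layer $t$ into at most three classes so that bonds in the same class touch disjoint pairs.

Fix a class $\mathcal A$. For $e\in\mathcal A$, let $R_e$ be the product of the two projectors of layer $t+1$ that touch $e$. Write $P_{t+1}=R_*\prod_{e\in\mathcal A}R_e$. For $A\subset\mathcal A$ and $h_A=\prod_{e\in A}h_e$, we have
$$h_Au=h_AR_*\prod_{e\in\mathcal A\setminus A}R_e\prod_{e\in A}(R_e-1)\,v .$$
To see this, expand the last product. In any term that omits some $R_e$, the operator $h_e$ commutes with all remaining factors and annihilates $v$.

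As $A$ varies, the projectors $\prod_{e\in\mathcal A\setminus A}R_e\prod_{e\in A}(1-R_e)$ sum to the identity. So $\sum_A\|h_Au\|^2\le\|v\|^2$. Also $\sum_Ah_A=\prod_{e\in\mathcal A}(1+h_e)=2^{H_{\mathcal A}}$, where $H_{\mathcal A}=\sum_{e\in\mathcal A}h_e$. Jensen's inequality gives
$$\langle u|H_{\mathcal A}|u\rangle/\|u\|^2\le\log(\|v\|^2/\|u\|^2).$$
Summing over the classes proves the lemma. ∎

### 2. Energy bounds the number of breaks

For $1\le a\le j\le N$ define the projectors
$$E_{a,j}=Q_{[a,j-1]}-Q_{[a,j]},\qquad G_{a,j}=Q_{[\max(a,j-4),\,j]} .$$
For fixed $a$, the $E_{a,j}$ are mutually orthogonal and sum to $1-Q_{[a,N]}$.

**Lemma 7.** $\|G_{a,j}E_{a,j}\|\le\varepsilon:=\sqrt{10/256}$.

*Proof.* The product vanishes if $j-4\le a$. Otherwise put $I=[a,j-1]$ and $J=[j-4,j]$, so that
$$\|G_{a,j}E_{a,j}\|^2=\|Q_IQ_JQ_I-Q_{I\cup J}\| .$$
Both operators on the right are averages of $Q_I\rho(g)Q_I$, with $g$ a uniform Clifford on $J$ or on $I\cup J$ respectively.

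Consider the pair $(gX_jg^\dagger,gZ_jg^\dagger)$. Suppose its two restrictions to $I$ are linearly independent. Then $Q_I\rho(g)Q_I$ depends only on the two unsigned restrictions to site $j$, which take 16 possible values. Indeed, if $g$ and $g'$ give the same value, Witt's theorem gives a Clifford on $I$ that matches their pairs up to signs, and a Pauli on $I$ corrects the signs. A Clifford on $I\cup J$ that commutes with $X_j$ and $Z_j$ is supported on $I$. So $g$ and $g'$ lie in the same double coset of the Clifford group of $I$.

Let $g$ be uniform on $n+1$ qubits, with $n\ge4$, and put $z=4^n$. The unsigned pair is uniform among the $2z(4z-1)$ anticommuting pairs. Each of the 16 classes contains at least $(z-1)(z/2-2)$ of them, so it has probability at least $(1-5/256)/16$. The two averages thus share a common part of weight $1-5/256$, and they differ in norm by at most $10/256$. ∎

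Now scan the chain from site 1, testing invariance on a growing interval. When the test first fails at site $j$, record a *break* and restart at $j+5$. For a list of breaks $S=(j_1,\dots,j_m)$, put $a_1=1$ and $a_{i+1}=j_i+5$. The scan gives mutually orthogonal projectors
$$\Pi_S=E_{a_1,j_1}\cdots E_{a_m,j_m}Q_{[a_{m+1},N]},\qquad\sum_S\Pi_S=1 .$$
Each satisfies
$$\Pi_S\le Q_S:=Q_{[a_1,j_1-1]}\cdots Q_{[a_m,j_m-1]}Q_{[a_{m+1},N]} .$$
The operator $B=\sum_S|S|\,\Pi_S$ counts the breaks.

**Lemma 8.** $1-Q_{[1,N]}\le B\le C_0H$.

*Proof.* The first inequality holds because $\Pi_\emptyset=Q_{[1,N]}$.

For the second, fix $a$ and a vector $v$. Put $e_j=\|E_{a,j}v\|$, with $e_j=0$ for $j<a$, and put $f_j=\|(1-G_{a,j})Q_{[a,j-5]}v\|$. We have
$$Q_{[a,j-5]}=Q_{[a,j]}+\sum_{i=\max(a,j-4)}^jE_{a,i},\qquad(1-G_{a,j})Q_{[a,j]}=0 .$$
Taking the inner product of $(1-G_{a,j})Q_{[a,j-5]}v$ with $E_{a,j}v$ and using Lemma 7 gives
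$$e_j\le f_j+\varepsilon\Big(\sum_{i=j-4}^je_i^2\Big)^{1/2}.$$
Since $\varepsilon\sqrt5<1/2$, the triangle inequality in $\ell^2$ gives $\sum_je_j^2\le4\sum_jf_j^2$. The projectors $G_{a,j}$ and $Q_{[a,j-5]}$ commute, so this says
$$1-Q_{[a,N]}\le4\sum_{j=a}^N(1-G_{a,j})Q_{[a,j-5]}. \tag{A1}$$

Let $B_a$ count the breaks of a scan started at $a$, with $B_a=0$ for $a>N$. Then
$$B_a=1-Q_{[a,N]}+\sum_{i=a}^NE_{a,i}B_{i+5}.$$
We prove $B_a\le4\sum_{j\ge a}(1-G_{a,j})$ by downward induction on $a$. For $j\ge i+5$ we have $1-G_{i+5,j}\le1-G_{a,j}$, and both operators commute with $E_{a,i}$. The induction hypothesis therefore gives
$$\sum_iE_{a,i}B_{i+5}\le4\sum_{j\ge a}(1-G_{a,j})(1-Q_{[a,j-5]}).$$
Adding (A1) completes the induction.

Finally, nearest-neighbour gates generate the five-qubit Clifford group, which is finite modulo phases. In its regular representation, the sum of the four operators $h_e$ vanishes only on invariant vectors. Hence $1-Q_J\le C\sum_{e\subset J}h_e$ for any five-site interval $J$, with the same constant in every representation. Each $1-G_{1,j}$ is at most such a $1-Q_J$, and summing over $j$ gives $B=B_1\le C_0H$. ∎

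### 3. Few breaks force a small overlap

We use the description of the Clifford commutant in Theorem 4.3 of Ref. [16]. On $\ell\ge q-1$ qubits, the $\rho$-invariant vectors have a basis $\{|T\rangle\}$ indexed by a family of $\prod_{i=0}^{q-2}(2^i+1)$ self-dual codes $T\subset\mathbb F_2^{2q}$. The vector $|T\rangle$ is the sum of the computational basis vectors $|z^1,\dots,z^{2q}\rangle$ over all $\ell\times2q$ binary matrices $z$ whose rows lie in $T$.

**Lemma 9.** For every unit vector $\chi$ and every $S$,
$$\big\|Q_S|\chi\rangle\!\rangle\big\|^2\le2^{-qN+28q^2(|S|+1)} .$$

*Proof.* We have $\langle T|T'\rangle=2^{\ell\dim(T\cap T')}$. For fixed $T$, at most $2^{3qd}$ codes $T'$ meet it in dimension $q-d$, since $T'$ is specified by $d$ functionals on $T$ and $d$ further vectors. If $\ell\ge3q+2$, the normalized Gram matrix thus has off-diagonal row sums at most $\sum_{d\ge1}4^{-d}=1/3$. For an interval $I$ of such a length,
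$$Q_I\le2^{1-q\ell}\sum_T|T\rangle\langle T|. \tag{A2}$$

Use (A2) on the intervals of $Q_S$ of length at least $3q+2$. Bound the projectors of the shorter intervals by the identity. With $m=|S|$, the number of sites outside the long intervals is
$$b\le(3q+1)(m+1)+5m\le9q(m+1).$$
On these sites, expand the identity in its $2^{2qb}$ computational basis vectors.

We claim that each resulting overlap with $|\chi\rangle\!\rangle$ has modulus at most one. A self-dual code has an information set whose complement is also an information set. Cauchy–Schwarz between these two sets of columns gives, for nonnegative functions $F_i$,
$$\sum_{z:\ \text{rows in }T}\ \prod_{i=1}^{2q}F_i(z^i)\le\prod_{i=1}^{2q}\|F_i\|_2 .$$
Start with $F_i=|\chi|$ and apply this to one long interval at a time, holding the other coordinates fixed. The result is a product of norms of slices of $\chi$, each at most one. This proves the claim.

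Twice the number of codes is at most $2^{q^2}$, so
$$\big\|Q_S|\chi\rangle\!\rangle\big\|^2\le2^{-q(N-b)}\,2^{q^2(m+1)}\,2^{2qb}\le2^{-qN+28q^2(m+1)} .\qquad∎$$

### 4. Proof of Proposition 3

Let $v_t=P_t\cdots P_1|\chi\rangle\!\rangle$, where the first layer may have either parity. This is a convex combination of vectors $|\chi'\rangle\!\rangle$, so it also obeys the bound of Lemma 9. It is nonzero because its overlap with the vectorized identity is one. Put
$$y_t=qN+\log\|v_t\|^2\le qN .$$

For $t\ge1$, Lemmas 6 and 8 show that the mean number of breaks in the normalized vector $v_{t+1}$ is at most $3C_0(y_t-y_{t+1})$. By Markov's inequality, at least half of its squared norm lies in the terms with
$$|S|\le m:=6C_0(y_t-y_{t+1}).$$
There are at most $\min\{2^N,(N+1)^m\}$ such lists $S$. Lemma 9 then gives
$$y_{t+1}\le1+\min\{N,\ m\log(N+1)\}+28q^2(m+1).$$

This implies $y_{t+1}\le Y+\kappa(y_t-y_{t+1})$, where

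- $Y=N+29q^2$ and $\kappa=168C_0q^2$ in case (a);
- $Y=29r^2$ and $\kappa=174C_0r^2$ in case (b).

Rearranging gives $y_{t+1}-Y\le\frac\kappa{1+\kappa}(y_t-Y)$, and hence
$$y_t\le Y+qN\,e^{-(t-1)/(1+\kappa)} .$$
In case (a) we obtain $y_t\le2N+29q^2$ at a time $t=O(q^2\log2q)$. In case (b) we obtain $y_t\le30r^2$ at a time $t=O(r^2\log N)$. Fix this $t$, which does not depend on $\chi$.

Now put $w_0=\phi_1\otimes\cdots\otimes\phi_q\otimes\bar\phi_1\otimes\cdots\otimes\bar\phi_q$ and $w_t=P_{D-t+1}\cdots P_Dw_0$. If $W,W'$ are independent copies of the corresponding $t$-layer circuit, Hölder's inequality gives
$$\|w_t\|^2=\mathbb E\prod_i|\langle\phi_i|W'^\dagger W|\phi_i\rangle|^2\le\prod_i\Big(\mathbb E|\langle\phi_i|W'^\dagger W|\phi_i\rangle|^{2q}\Big)^{1/q}.$$
Each expectation on the right has the form $\|v_t\|^2$ with $\chi=\phi_i$. So $w_t$ obeys the same norm bound as $v_t$. For $D\ge2t$,
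$$\mathbb Ef=\langle w_t|P_{D-t}\cdots P_{t+1}|v_t\rangle\le\|w_t\|\,\|v_t\|,$$
which proves (a).

For (b), write $Q=Q_{[1,N]}$, so that
$$\mathbb Ef-\mathbb E_{\rm unif}f=\langle w_t|P_{D-t}\cdots P_{t+1}(1-Q)|v_t\rangle .$$
Every layer commutes with $Q$, and $B\ge1$ on the range of $1-Q$. By Lemmas 6 and 8, each of the $D-2t$ middle layers therefore multiplies the norm by at most $2^{-1/(6C_0)}$. Thus
$$|\mathbb Ef-\mathbb E_{\rm unif}f|\le2^{-qN+30r^2-(D-2t)/(6C_0)} .$$
This is at most $2^{-qN-r^2}$ when $D\ge C_1r^2\log N$ and $C_1$ is large enough. ∎
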